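\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hof}{\mathrm{Hof}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\wt}{\widetilde}

\title[Hofer distance from almost toric flows]{Lagrangian spheres, quasimorphisms and Hofer distance from almost toric flows}
\author{Claude}
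\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On the monotone blow-up of $\C P^2$ at $m$ points, $4\leq m\leq 8$, we find a Hamiltonian diffeomorphism whose iterates move away at linear speed, in Hofer's metric, from all flows that are integrable by an almost toric fibration. This proves the almost toric case, on these manifolds, of a conjecture of Polterovich--Shelukhin. The conjecture itself, which concerns all autonomous flows, is not settled here. The proof attaches a coefficient field and a quasimorphism to each class of Lagrangian spheres, and shows that there are more of these quasimorphisms than an almost toric fibration can tell apart.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hofer's metric on the group $\Ham(M)$ of Hamiltonian diffeomorphisms of a closed symplectic manifold $(M,\omega)$ is
$$d_{\Hof}(\phi,\psi):=\inf\Big\{\int_0^1(\max H_t-\min H_t)\,dt\ :\ \phi_H=\psi^{-1}\phi\Big\},$$
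where $\phi_H$ is the time-one map of the Hamiltonian $H$. We write $\Aut(M)$ for the set of autonomous diffeomorphisms, i.e.\ the maps $\phi_H$ with $H$ independent of time.

A basic theme of Hofer geometry is how well a general element of $\Ham(M)$ can be approximated by dynamically simple ones. Polterovich--Shelukhin \cite{PS16} showed that the distance to $\Aut(M)$ is unbounded for surfaces of genus at least four and for their products with symplectically aspherical manifolds. Other products were treated by Polterovich--Shelukhin--Stojisavljevi\'c \cite{PSS17} and Zhang \cite{Zha19}, and the other surfaces of positive genus by Chor \cite{Cho24} and Khanevsky \cite{Kha22}. These works use the fundamental group of the surface. The two-sphere was settled recently by Polterovich--Shelukhin \cite{PS26}, by means of braids.

Neither tool is available on a rational surface. What one does have there is a supply of homogeneous quasimorphisms, i.e.\ functions $\mu$ on a group such that $\mu(fg)-\mu(f)-\mu(g)$ is bounded and $\mu(f^k)=k\mu(f)$. They come from the construction of Entov--Polterovich \cite{EP03}. They may depend on the idempotent of quantum homology that is used \cite{Kaw22}, on bulk deformations \cite{FOOO19}, and on the coefficient field \cite{KS24,Sun26}. We use this freedom to obstruct approximation by integrable flows.

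\section{Main results}

\subsection{A question of Polterovich--Shelukhin}

A positive answer to the following was conjectured in \cite{PS16}. It is Problem 22 in \cite[Chapter 14]{MS17}.

\begin{question}\label{q}
Is the function $d_{\Hof}(\,\cdot\,,\Aut(M))$ unbounded for every closed symplectic manifold $M$?
\end{question}

On a surface, an autonomous flow is the same thing as a completely integrable flow. In dimension four the two notions differ, and the question can be asked for either. We consider integrable flows whose singularities are non-degenerate and have no hyperbolic component. These are described by the almost toric fibrations of Symington \cite{Sym03}, which we recall in Section \ref{s:atf}.

\begin{definition}
For a closed symplectic four-manifold $M$, let $\Aut_{at}(M)$ be the set of maps $\phi_H$, where $H\in C^\infty(M)$ is constant on the fibers of some almost toric fibration of $M$.
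\end{definition}

The fibration is allowed to depend on $H$. In particular $\Aut_{at}(M)$ is invariant under conjugation by all symplectomorphisms.

Let $M_m$ be the monotone blow-up of $\C P^2$ at $m$ points, normalized by $[\omega]=c_1$. For $4\leq m\leq 8$ it has infinitely many inequivalent almost toric fibrations \cite{Via17}.

\begin{theo}\label{main}
Let $4\leq m\leq 8$. There exist $\phi\in\Ham(M_m)$ and $\delta>0$ such that
$$d_{\Hof}\big(\phi^k,\Aut_{at}(M_m)\big)\geq \delta|k|\qquad\text{for all }k\in\Z.$$
\end{theo}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{main} falls short of answering Question \ref{q} for $M_m$, because $\Aut_{at}$ is only a part of $\Aut$. Remark \ref{limit} explains where the argument stops.
\item We know of no earlier result of this kind on a rational surface. The quantum homology of $M_4$ is semi-simple \cite{CM95}, so finite Floer bars have uniformly bounded length there \cite{She22}. Hence the long bars used in \cite{PS16} do not exist on $M_4$.
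\end{enumerate}
\end{remark}

\subsection{Quasimorphisms attached to roots}

Call $S\in H_2(M_m;\Z)$ a \emph{root} if $S\cdot S=-2$ and $c_1(S)=0$. Let $\ell$ be the class of a line and $E_1,\dots,E_m$ the exceptional classes. We define a set $\mathcal R$ of roots, taken up to sign, as follows.
\begin{itemize}
\item For $m=4$, $\mathcal R$ consists of all roots. They form a root system of type $A_4$.
\item For $m\geq5$, $\mathcal R$ consists of the classes $E_i-E_j$ with $i\neq j$. They form a root system of type $A_{m-1}$.
\end{itemize}
Thus $|\mathcal R|=10$ for $m=4$ and $|\mathcal R|=m(m-1)/2$ for $m\geq5$. In all cases
\begin{equation}\label{count}
|\mathcal R|>m+4=\chi(M_m)+1.
\end{equation}

To each $S\in\mathcal R$ we will attach a homogeneous quasimorphism $\mu_S$ on the universal cover $\tHam(M_m)$ and a functional $\zeta_S$ on $C^\infty(M_m)$. They are related by $\mu_S(\wt\phi_H)=\zeta_S(H)$ for autonomous $H$ of mean zero. Theorem \ref{main} follows from the next two statements.

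\begin{theo}\label{part1}
For distinct $S,S'\in\mathcal R$, the difference $\mu_S-\mu_{S'}$ descends to a non-zero homogeneous quasimorphism on $\Ham(M_m)$. It is $1$-Lipschitz for Hofer's metric.
\end{theo}

\begin{theo}\label{part2}
Let $\pi:M_m\to B$ be an almost toric fibration. There is a set $Z\subset B$ of at most $m+4$ points with the following property. For each $S\in\mathcal R$ there is $b_S\in Z$ such that
$$\zeta_S(h\circ\pi)=h(b_S)$$
whenever $h:B\to\R$ is continuous and $h\circ\pi$ is smooth.
\end{theo}

\subsection{Strategy of the proof and structure of the paper}

Section \ref{s:prelim} collects standard material.

In Section \ref{s:part1} we prove Theorem \ref{part1}. For a root $S$, we use coefficients that record homology classes of spheres modulo $S$. The Dehn twist in a Lagrangian sphere of class $S$ then acts linearly on quantum homology, and this splits off a summand of rank two. The summand is a field because a certain discriminant is not a square. To distinguish the resulting quasimorphisms we need only one pair of disjoint spheres, and symmetry does the rest.

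Several ingredients of this part are due to others. The cubic equation satisfied by a Lagrangian sphere is due to Biran--Membrez \cite{BM16}. Kawamoto \cite{Kaw24} studied the spectral invariants of the associated idempotents. The descent of differences of Entov--Polterovich quasimorphisms, and the use of a coefficient field over which an idempotent does not split further, appear in \cite{Kaw22}.

In Section \ref{s:part2} we prove Theorem \ref{part2}. The index of the orbits that carry spectral invariants forces $\zeta_S$ to concentrate on a nodal fiber or on a monotone fiber. The argument uses the augmented action of Ginzburg--G\"urel \cite{GG09}, and is related to the special fiber theorem of \cite{EP09}. For untwisted coefficients, concentration on a single fiber is a general theorem of Mak--Sun--Varolgunes \cite{MSV24}. Our direct proof also locates that fiber.

In Section \ref{s:end} we combine the two parts with \eqref{count} and the pigeonhole principle.

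\section{Preliminaries}\label{s:prelim}

From now on $M=M_m$ with $4\leq m\leq8$. This manifold is simply connected, and $\omega$ is a K\"ahler form for a del Pezzo complex structure.

\subsection{Lagrangian spheres}\label{s:spheres}

We use two standard facts; see \cite{Sei08,LW12}.
\begin{enumerate}
\item[(L1)] Every root $S$ is the class of a Lagrangian sphere. The Dehn twist in this sphere acts on $H_2(M;\Z)$ by the reflection $A\mapsto A+(A\cdot S)S$.
\item[(L2)] The roots $E_1-E_2$ and $E_3-E_4$ are the classes of two disjoint Lagrangian spheres.
\end{enumerate}
The spheres in (L2) can be taken to be the vanishing cycles of a degeneration with two nodes. The nodal surface is the anticanonical model of a blow-up of $\C P^2$ in which two pairs of points are infinitely near.

The reflections in the elements of $\mathcal R$ generate a symmetric group $\mathfrak S_N$, where $N=5$ for $m=4$ and $N=m$ otherwise. It acts on $\mathcal R$ as it acts on the two-element subsets of $\{1,\dots,N\}$. By (L1), every element of $\mathfrak S_N$ is induced by a symplectomorphism.

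\subsection{Action and index}

Our conventions are $\omega(X_H,\cdot)=-dH$ and, for a one-periodic orbit $z$ with capping $w$,
$$\A_H([z,w])=\int_0^1H_t(z(t))\,dt-\int w^*\omega.$$
The set $\Spec(H)$ of actions of capped orbits has measure zero \cite{Oh05}.

We normalize the Conley--Zehnder index $\mu_{CZ}$ so that it equals the Morse index for $C^2$-small Morse functions. We write $\Delta$ for the mean index, normalized so that $|\mu_{CZ}-2-\Delta|\leq2$. Recapping by $A\in H_2(M;\Z)$ lowers the action by $\omega(A)$, and lowers both indices by $2c_1(A)$. Since $[\omega]=c_1$, the \emph{augmented action}
$$\wt\A_H(z):=\A_H([z,w])-\tfrac12\Delta([z,w])$$
does not depend on the capping. It is homogeneous under iteration.

\subsection{Twisted coefficients}

For a root $S$, put $\Gamma_S:=H_2(M;\Z)/\Z S$. This is a free abelian group. Grade its group algebra $\C[\Gamma_S]$ by $\deg q^A=-2c_1(A)$, and let $\Lambda_S$ be obtained by inverting all non-zero homogeneous elements. The degree zero part $k_S$ of $\Lambda_S$ is a field, and $\Lambda_S=k_S[t,t^{-1}]$ with $\deg t=-2$.

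Set $QH^S:=H_*(M;\C)\otimes\Lambda_S$. Let $(\cdot,\cdot)$ be the $\Lambda_S$-bilinear extension of the intersection pairing. The quantum product is defined by
$$(a*b,c)=\sum_A GW_A(a,b,c)\,q^A,\qquad a,b,c\in H_*(M;\C).$$
It has degree $-4$ and unit $[M]$, and it satisfies $(a*b,c)=(a,b*c)$.

To define the Floer complex of a non-degenerate Hamiltonian, identify two cappings when they differ by a multiple of $S$. Let $q^A$ act by recapping, and extend scalars from $\C[\Gamma_S]$ to $\Lambda_S$. In each degree one gets a finite-dimensional $k_S$-vector space. Multiplication by $k_S^\times$ does not change the action.

This is the usual Floer complex over the field $k_S$, in which each curve is weighted according to its homology class. After embedding $k_S$ in $\C$, it is the deformation by a divisor class considered in \cite{Ush11,FOOO19}.

\subsection{Spectral invariants}\label{s:spec}

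For a non-zero homogeneous class $a\in QH^S$, let $c_S(a,H)$ be the least action level at which the PSS image of $a$ is represented. The weights affect neither the moduli spaces nor the energy estimates. The following properties therefore hold with their usual proofs \cite{Oh05,EP03,Ush11}. Here $H\#G$ generates $\phi_H^t\phi_G^t$, and $\overline H$ generates $(\phi^t_H)^{-1}$.

\begin{enumerate}
\item[(S1)] $\int_0^1\min(H_t-G_t)\,dt\leq c_S(a,H)-c_S(a,G)\leq\int_0^1\max(H_t-G_t)\,dt$.
\item[(S2)] For $H$ of mean zero, $c_S(a,H)$ depends only on $\wt\phi_H\in\tHam(M)$.
\item[(S3)] $c_S(a*b,H\#G)\leq c_S(a,H)+c_S(b,G)$ if $a*b\neq0$.
\item[(S4)] $c_S(a,H)=-\inf\{c_S(b,\overline H):\deg b=4-\deg a,\ (a,b)\neq0\}$.
\item[(S5)] A symplectomorphism $\psi$ with $\psi_*S=\pm S'$ induces a ring isomorphism $\psi_*:QH^S\to QH^{S'}$, and $c_{S'}(\psi_*a,H\circ\psi^{-1})=c_S(a,H)$.
\item[(S6)] $c_S(a,0)\leq\frac12\deg a$.
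\item[(S7)] If $\deg a=4$, then every smooth $H$ has a capped orbit $[z,w]$ with $\A_H([z,w])=c_S(a,H)$ and $0\leq\Delta([z,w])\leq4$.
\end{enumerate}

For (S6), note that a critical point of Morse index $i\geq0$, recapped so as to have index $j$, has action $(j-i)/2$ in the limit $H\to0$. For non-degenerate $H$, (S7) holds with an orbit of Conley--Zehnder index $4$. The general case follows by $C^\infty$-approximation, because the periods of $\omega$ are discrete and the mean index is continuous. We call an orbit as in (S7) a \emph{carrier}.

We also need an estimate of Albers \cite{Alb05}; see also \cite[Theorem 1.15 and its proof]{EP09}. Let $L$ be a monotone spin Lagrangian with minimal Maslov number $N_L$, and let $x\in H_j(L)$ with $j>\dim L+1-N_L$. The estimate says that the PSS image of the class of $x$ in $M$ is represented by a Floer cycle of action at most $\int_0^1\max_LH_t\,dt$. This cycle counts Floer half-cylinders with boundary on $L$.

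For a Lagrangian sphere $L\subset M$ of class $S$ we have $N_L=2$, so we may take $x=[L]$. The boundary of a half-cylinder bounds a disk in $L$, which is unique up to multiples of $S$. Hence the half-cylinders, and the homotopies that compare them with the PSS map, have well-defined weights in $\Gamma_S$. The estimate thus holds over $\Lambda_S$:
\begin{equation}\label{albers}
c_S(S,H)\leq\max_LH\qquad\text{for all }H\in C^\infty(M).
\end{equation}

\subsection{Almost toric fibrations}\label{s:atf}

An almost toric fibration \cite{Sym03,LS10} is a Lagrangian fibration $\pi:M\to B$ with connected fibers and only elliptic and focus-focus singularities. The base $B$ is a compact connected surface with corners. It contains a finite set $\mathcal N\subset\Int B$ of nodal values. Put $B_0:=\Int B\setminus\mathcal N$. We use the following local descriptions.

\begin{enumerate}
\item[(F1)] Over $B_0$, the fibers $L_b$ are Lagrangian tori, and there are action-angle coordinates $(p,\theta)$ with $\omega=dp\wedge d\theta$.
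\item[(F2)] Near $\partial B$, the map $\pi$ is a toric moment map onto an open subset of $\{p_1\geq0\}$ or of $\{p_1,p_2\geq0\}$. Fibers over $\partial B$ are circles or points. If $p_i$ vanishes on the boundary, then the $\theta_i$-circle of a nearby torus bounds a disk of area $p_i$ and Maslov index $2$.
\item[(F3)] The fiber over a nodal value is a torus with $r\geq1$ parallel circles pinched to points. Around this value, $B$ has a topological chart $p$ centered at the origin. It is an action chart off the half-axis $\{p_1=0,\ p_2\leq0\}$, and the transition across the half-axis is the shear $(p_1,p_2)\mapsto(p_1,p_2\pm rp_1)$.
\end{enumerate}

Tori and circles have Euler characteristic zero. So $\chi(M)$ is the number of corners of $B$ plus the number of focus-focus points, and
\begin{equation}\label{nodes}
|\mathcal N|\leq\chi(M)=m+3.
\end{equation}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}--Part 1}\label{s:part1}

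In this subsection we construct $\mu_S$ and $\zeta_S$, and prove Theorem \ref{part1}.

\begin{prop}\label{field}
Let $S\in\mathcal R$. Then $S*S*S=\lambda_S\,S$ for an element $\lambda_S\in\Lambda_S$ of degree $-4$, which is non-zero and is not a square. The class
$$e_S:=\lambda_S^{-1}\,S*S$$
is an idempotent of degree $4$. Every non-zero homogeneous element of $e_S*QH^S$ is invertible in this ring.
\end{prop}

\begin{proof}
Let $\tau$ be the Dehn twist of (L1). It acts trivially on $\Gamma_S$, so $\tau_*$ is a $\Lambda_S$-algebra automorphism of $QH^S$. It is an involution, and its $(-1)$-eigenspace is $\Lambda_S S$. Hence $a*S\in\Lambda_SS$ for every $\tau_*$-invariant class $a$. Taking $a=S*S$ gives $S*S*S=\lambda_SS$. It also follows that the ideal generated by $S$ is spanned by $S$ and $S*S$.

We now compute $\lambda_S$. By (S5) and Section \ref{s:spheres}, we may assume $S=E_1-E_2$. Let $n_A$ be the genus zero Gromov--Witten invariant of the class $A$, with no constraint if $c_1(A)=1$ and with one point constraint if $c_1(A)=2$. The divisor axiom gives
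$$S*S=-2[pt]+\sum_{c_1(A)=1}n_A(S\cdot A)^2q^A\,A+\sum_{c_1(A)=2}n_A(S\cdot A)^2q^A\,[M].$$
Since $-2\lambda_S=(S*S*S,S)=(S*S,S*S)$, we obtain
\begin{equation}\label{lambda}
\begin{aligned}
\lambda_S={}&2\sum_{c_1(A)=2}n_A(S\cdot A)^2q^A\\
&-\frac12\sum_{c_1(A)=c_1(A')=1}n_An_{A'}(S\cdot A)^2(S\cdot A')^2(A\cdot A')\,q^{A+A'}.
\end{aligned}
\end{equation}

Put $F_i:=\ell-E_i$ for $i=1,2$, so that $S=F_2-F_1$. Consider the homomorphism
$$\nu(A):=A\cdot F_1+A\cdot F_2.$$
It vanishes on $S$, so it is defined on $\Gamma_S$. Taking the smallest value of $\nu$ among the exponents of a Laurent polynomial defines a $\Z$-valued valuation on the fraction field of $\C[\Gamma_S]$, which we also call $\nu$.

Compute the invariants with a del Pezzo complex structure. Each $F_i$ is then the fiber class of a holomorphic map $M\to\C P^1$. If $n_A\neq0$, then $A$ is effective, so $A\cdot F_i\geq0$. If moreover $S\cdot A\neq0$, then $A\cdot F_1\neq A\cdot F_2$, and so $\nu(A)\geq1$. Therefore every non-zero term of the second sum in \eqref{lambda} has $\nu\geq2$, and every non-zero term of the first sum has $\nu\geq1$.

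Suppose that a non-zero term of the first sum has $\nu(A)=1$. Then $A\cdot F_i=0$ for some $i$, so every curve in the class $A$ lies in fibers of the $i$-th map. Since $n_A\neq0$, there is such a curve through a general point, and it contains a smooth fiber. As $c_1$ is ample and $c_1(A)=2=c_1(F_i)$, we get $A=F_i$.

Now $n_{F_i}=1$, $(S\cdot F_i)^2=1$, and $q^{F_1}=q^{F_2}$ in $\Lambda_S$. Hence
$$\lambda_S=4q^{F_1}+(\text{terms with }\nu\geq2).$$
So $\lambda_S\neq0$ and $\nu(\lambda_S)=1$. A square has even valuation, so $\lambda_S$ is not a square.

The cubic relation shows that $e_S$ is an idempotent with $e_S*S=S$. Thus $e_S*QH^S$ is the ideal generated by $S$, and it is isomorphic to $\Lambda_S[x]/(x^2-\lambda_S)$. A non-zero homogeneous element $u+wx$ has non-zero homogeneous norm $u^2-\lambda_Sw^2$, so it is invertible.
\end{proof}

Abbreviate $c_S(H):=c_S(e_S,H)$. The next argument is that of Entov--Polterovich \cite{EP03}.

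\begin{lemma}\label{defect}
For all Hamiltonians $H$ and $G$,
$$c_S(H)+c_S(G)-4\leq c_S(H\#G)\leq c_S(H)+c_S(G).$$
\end{lemma}

\begin{proof}
The right inequality is (S3). Let $b$ be a class of degree $0$ with $(e_S,b)\neq0$. Then $e_S*b\neq0$, so this element has an inverse $b'\in e_S*QH^S$ of degree $8$, and $b*b'=e_S$. By (S3) and (S6),
$$c_S(\overline G)\leq c_S(b,\overline G)+4.$$
Taking the infimum over $b$ and using (S4), we get $c_S(\overline G)\leq4-c_S(G)$. The left inequality now follows from $c_S(H)\leq c_S(H\#G)+c_S(\overline G)$.
\end{proof}

By (S2), we may regard $c_S$ as a function on $\tHam(M)$, using generators of mean zero. Lemma \ref{defect} says that it is a quasimorphism. For $\wt\phi\in\tHam(M)$ and $H\in C^\infty(M)$, define
$$\mu_S(\wt\phi):=\lim_{k\to\infty}\frac{c_S(\wt\phi^k)}{k},\qquad
\zeta_S(H):=\lim_{k\to\infty}\frac{c_S(kH)}{k}.$$
Then $\mu_S$ is a homogeneous quasimorphism, and Lemma \ref{defect} gives
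\begin{equation}\label{close}
0\leq c_S(H)-\zeta_S(H)\leq4\qquad\text{for all }H\in C^\infty(M).
\end{equation}

The functional $\zeta_S$ is a symplectic quasi-state \cite{EP06}. Explicitly, it has the following properties.
\begin{itemize}
\item It is monotone and $1$-Lipschitz for the uniform norm, and $\zeta_S(H+a)=\zeta_S(H)+a$ for constants $a$. This follows from (S1).
\item It is linear on every Poisson-commutative subspace. This holds because a homogeneous quasimorphism is additive on commuting elements.
\item It vanishes on functions with displaceable support. Indeed, if $\phi_F$ displaces $\supp H$, then $\Spec(tH\#F)$ does not depend on $t$ \cite{Ost03}. By (S1) and (S7), $c_S(tH\#F)$ is then constant, and Lemma \ref{defect} shows that $c_S(tH)$ is bounded.
\end{itemize}

\begin{lemma}\label{control}
If $L$ is a Lagrangian sphere of class $S$, then $\min_LH\leq\zeta_S(H)\leq\max_LH$ for all $H\in C^\infty(M)$.
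\end{lemma}

\begin{proof}
Write $e_S=S*(\lambda_S^{-1}S)$. The second factor has degree $6$. By (S3), (S6) and \eqref{albers},
$$c_S(kH)\leq k\max_LH+3.$$
This gives the upper bound. Applying it to $-H$ gives the lower bound.
\end{proof}

\begin{prop}\label{distinct}
The functionals $\zeta_S$, $S\in\mathcal R$, are pairwise distinct.
\end{prop}

\begin{proof}
Say that $S\sim S'$ if $\zeta_S=\zeta_{S'}$. Let $\psi$ be a symplectomorphism that preserves $\mathcal R$. The formula for $e_S$ shows that $\psi_*e_S=e_{\psi_*S}$, so (S5) gives
$$\zeta_{\psi_*S}(H\circ\psi^{-1})=\zeta_S(H).$$
Hence the equivalence relation $\sim$ is invariant under $\mathfrak S_N$.

Since $N\geq5$, the action of $\mathfrak S_N$ on two-element subsets is primitive. So either the $\zeta_S$ are pairwise distinct, or they are all equal. Take the disjoint spheres of (L2), and a function $H$ equal to $1$ on the first and $0$ on the second. Lemma \ref{control} gives $\zeta_{E_1-E_2}(H)=1$ and $\zeta_{E_3-E_4}(H)=0$. This rules out the second possibility.
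\end{proof}

\begin{proof}[Proof of Theorem \ref{part1}]
Let $H$, of mean zero, generate a loop $\gamma$. Every point of $M$ lies on a one-periodic orbit. Along this connected family of orbits, with locally chosen cappings, both the action and the mean index are locally constant. So all orbits have the same augmented action $I$.

The orbits of the $k$-th iterate have augmented action $kI$. By (S7), $|c_S(\gamma^k)-kI|\leq2$. Hence $\mu_S(\gamma)=I$ for every $S$. Since $\pi_1(\Ham(M))$ is central in $\tHam(M)$, the difference $\mu_S-\mu_{S'}$ descends to $\Ham(M)$. It is non-zero by Proposition \ref{distinct}.

Finally, let $\wt\phi=\wt\psi\,\wt\phi_G$ with $G$ of mean zero. Applying (S1) to the iterates gives, for every $S$,
$$\int_0^1\min G_t\,dt\leq\mu_S(\wt\phi)-\mu_S(\wt\psi)\leq\int_0^1\max G_t\,dt.$$
Subtract the same inequalities for $S'$ and take the infimum over $G$. This gives the Lipschitz bound.
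\end{proof}

\subsection{Proof of Theorem \ref{main}--Part 2}\label{s:part2}

In this subsection we prove Theorem \ref{part2}. Fix an almost toric fibration $\pi:M\to B$.

For $b\in B_0$, let $m_b$ be the Maslov class of $L_b$. The class $\omega-\frac12m_b$ on $H_2(M,L_b)$ vanishes on the image of $H_2(M)$, and $H_1(M)=0$. So there is a unique $v(b)\in H^1(L_b;\R)$ with
$$\langle v(b),\partial w\rangle=\omega(w)-\tfrac12m_b(w)\qquad\text{for all }w\in H_2(M,L_b).$$
Action coordinates identify $H^1(L_b;\R)$ with $T_bB$, so $v$ is a vector field on $B_0$. As $b$ varies, $m_b(w)$ is locally constant, while $\omega(w)$ changes by the flux. Therefore, in every connected action chart,
\begin{equation}\label{radial}
v(p)=p-p^0\qquad\text{for some constant }p^0\in\R^2.
\end{equation}
The zeros of $v$ are the monotone regular fibers. For monotone fibers of such fibrations, compare \cite{Via17,STV24}.

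\begin{lemma}\label{onezero}
The vector field $v$ has at most one zero in $B_0$.
\end{lemma}

\begin{proof}
In an action chart, the flow of $-v$ is the homothety
$$f_s(p)=p^0+e^{-s}(p-p^0).$$
We check that this formula extends over $\partial B$ and over $\mathcal N$.

In a boundary chart, (F2) shows that $p^0_i=1$ for each coordinate $p_i$ that vanishes on the boundary. So for small $s>0$, the map $f_s$ sends the boundary into the interior.

In a nodal chart, \eqref{radial} holds off the half-axis. Since $v$ is single-valued, $p^0$ is fixed by the shear in (F3), so $p^0$ lies on the line $\{p_1=0\}$. Hence $f_s$ preserves this line and commutes with the shear. It is a continuous map in the topological chart, and it agrees with the flow of $-v$ on trajectories that avoid the nodal value.

Cover $B$ by finitely many such charts, with each nodal value in only one of them. For small $s>0$, the local formulas patch to a continuous map $f_s:B\to B$ that is homotopic to the identity. Its fixed points are the points $p=p^0$ of the charts. They are interior and isolated, and each has index $+1$. By the Lefschetz formula, their number is $\chi(B)$.

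If $\partial B$ were empty, then $f_s$ would be a homeomorphism that multiplies the finite affine area of $B$ by $e^{-2s}$. This is impossible. So $\partial B\neq\emptyset$, and $\chi(B)\leq1$.
\end{proof}

Put
$$Z:=\mathcal N\cup\{b\in B_0:v(b)=0\}.$$
By \eqref{nodes} and Lemma \ref{onezero}, $|Z|\leq m+4$.

Let $\mathcal F$ be the algebra of functions on $B$ that are smooth in the charts (F1) and (F2), and locally constant near $\mathcal N$. It is dense in $C^0(B)$. The pull-backs of its elements are smooth and Poisson-commute, and their flows preserve each fiber.

For $S\in\mathcal R$, the map $h\mapsto\zeta_S(h\circ\pi)$ is therefore a positive linear functional on $\mathcal F$ that sends $1$ to $1$. So there is a Borel probability measure $\sigma_S$ on $B$ with
\begin{equation}\label{measure}
\zeta_S(h\circ\pi)=\int_Bh\,d\sigma_S.
\end{equation}
By uniform approximation, \eqref{measure} holds for every continuous $h$ such that $h\circ\pi$ is smooth. We must show that $\sigma_S$ is a Dirac mass at a point of $Z$.

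For $h\in\mathcal F$, define a continuous function on $\Int B$ by
$$a_h:=h-dh(v).$$
Near $\mathcal N$ this means $a_h=h$.

\begin{lemma}\label{aug}
Let $h\in\mathcal F$ and $t>0$. A one-periodic orbit of $th\circ\pi$ that lies over $b\in\Int B$ has augmented action $t\,a_h(b)$.
\end{lemma}

\begin{proof}
Near a nodal fiber the Hamiltonian is constant, and the claim is clear.

Let $b\in B_0$. The orbit is a straight loop in $L_b$, whose homology class is the covector $t\,dh(b)$. Choose a capping $w$, and view it as a class in $H_2(M,L_b)$. In action-angle coordinates, the linearized flow is a path of unipotent shears. So the mean index comes only from comparing the action-angle trivialization with the trivialization given by $w$. With our conventions it equals $-m_b(w)$. The augmented action is thus
$$th(b)-\omega(w)+\tfrac12m_b(w)=th(b)-t\,dh(v)(b).\qedhere$$
\end{proof}

\begin{lemma}\label{local}
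If $b\in\Int B$ lies in the support of $\sigma_S$, then
$$a_h(b)=\int_Bh\,d\sigma_S\qquad\text{for every }h\in\mathcal F.$$
\end{lemma}

\begin{proof}
Suppose that this fails for some $h$. Choose $\varepsilon>0$ and an open neighborhood $O\subset\Int B$ of $b$ on which $|a_h-\int h\,d\sigma_S|\geq2\varepsilon$. Choose $g\in\mathcal F$ with $g\geq0$, $g(b)>0$ and $\supp g\subset O$. Put $h_s:=h+sg$ and $H_s:=h_s\circ\pi$.

Both $a_{h_s}$ and $\zeta_S(H_s)$ are affine in $s$, and $a_g$ is bounded. So there is $s_0>0$ such that
\begin{equation}\label{gap}
|a_{h_s}-\zeta_S(H_s)|\geq\varepsilon\quad\text{on }O,\qquad\text{for all }s\in[0,s_0].
\end{equation}

Fix $t>4/\varepsilon$. Let $z$ be a carrier of $c_S(tH_s)$. By (S7) and \eqref{close},
$$\big|\wt\A_{tH_s}(z)-t\,\zeta_S(H_s)\big|\leq4.$$
By Lemma \ref{aug} and \eqref{gap}, the orbit $z$ cannot lie over $O$. Hence $H_s=H_0$ near $z$, and
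$$c_S(tH_s)\in\Spec(tH_0)\qquad\text{for all }s\in[0,s_0].$$
The left side is continuous in $s$, and the spectrum has measure zero. Therefore $c_S(tH_{s_0})=c_S(tH_0)$.

Divide by $t$ and let $t\to\infty$. We get $\zeta_S(H_{s_0})=\zeta_S(H_0)$, that is, $\int g\,d\sigma_S=0$. This contradicts $b\in\supp\sigma_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{part2}]
Let $b_S$ be a point in the support of $\sigma_S$.

A fiber over $\partial B$ is a point or a circle in a four-manifold, so it has a displaceable neighborhood. Since $\zeta_S$ vanishes on functions with displaceable support, $b_S\notin\partial B$.

Suppose that $b_S\in B_0$ and $v(b_S)\neq0$. Choose $h\in\mathcal F$ with
$$h(b_S)=0,\qquad dh(v)(b_S)=1,\qquad|h|\leq\tfrac12.$$
Then $a_h(b_S)=-1$, whereas $\int h\,d\sigma_S\geq-\frac12$. This contradicts Lemma \ref{local}. Hence $b_S\in Z$.

At a point of $Z$ we have $a_h=h$ for every $h\in\mathcal F$. Lemma \ref{local} now gives $\int h\,d\sigma_S=h(b_S)$ for all $h\in\mathcal F$. So $\sigma_S$ is the Dirac mass at $b_S$, and the theorem follows from \eqref{measure}.
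\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{s:end}

For each unordered pair $P=\{S,S'\}$ of distinct elements of $\mathcal R$, fix an order and put $\mu_P:=\mu_S-\mu_{S'}$. By Theorem \ref{part1}, there is $g_P\in\Ham(M)$ with $\mu_P(g_P)\neq0$.

For each $P$, the linear form
$$(n_Q)_Q\longmapsto\sum_Qn_Q\,\mu_P(g_Q)$$
is non-zero. Choose an integer vector $(n_Q)$ at which none of these finitely many forms vanishes. For an integer $j$, set $\phi:=\prod_Qg_Q^{\,jn_Q}$, with the factors in any fixed order. Then
$$\mu_P(\phi)=j\sum_Qn_Q\,\mu_P(g_Q)+O(1),$$
where the error is bounded independently of $j$. For large $j$ we therefore have
$$\delta:=\min_P|\mu_P(\phi)|>0.$$

Now let $\psi\in\Aut_{at}(M)$. Write $\psi=\phi_H$ with $H=h\circ\pi$ of mean zero, for some almost toric fibration $\pi$. By Theorem \ref{part2} and \eqref{count}, there are distinct $S,S'\in\mathcal R$ with $b_S=b_{S'}$. For $P=\{S,S'\}$ we get
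$$\mu_P(\psi)=\pm\big(h(b_S)-h(b_{S'})\big)=0.$$
The Lipschitz bound of Theorem \ref{part1} and homogeneity now give
$$d_{\Hof}(\phi^k,\psi)\geq|\mu_P(\phi^k)-\mu_P(\psi)|=|k|\,|\mu_P(\phi)|\geq\delta|k|.$$
This proves Theorem \ref{main}.\qed

\begin{remark}\label{limit}
The pair $P$ depends on the fibration, and we do not claim that any single $\mu_P$ vanishes on $\Aut_{at}(M)$. The last step shows that Question \ref{q} would have a positive answer for $M_m$ if the numbers $\zeta_S(H)$, $S\in\mathcal R$, were never pairwise distinct for $H\in C^\infty(M_m)$. We do not know whether this is so. Already for integrable systems with hyperbolic singularities our count breaks down, because those singularities can contribute negatively to the Euler characteristic and \eqref{nodes} is lost. For $m\leq3$ there are too few roots for \eqref{count} to hold.
\end{remark}

\end{document}
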